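\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\title[Products of conjugates and automatic continuity]{Products of conjugates, Baire category, and automatic continuity in Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inv}{^{-1}}
\newcommand{\ov}{\overline}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Iso}{{\rm Iso}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\begin{abstract}
We extend the theorem of Kechris and Rosendal on automatic continuity of homomorphisms into separable groups from Polish groups with ample generics to Polish groups of finite generic width. In these groups, products of boundedly many diagonal conjugates take the place of a single one. We first show that the new hypothesis is equivalent to a form of Pettis' theorem for sets without the Baire property. We then deduce that a group of generic width at most $k$ is Steinhaus with exponent $4k$. For groups with ample generics this lowers the exponent from $10$ to $4$, which is optimal for every non-trivial such group. For oligomorphic groups with ample generics the Bergman constant drops from $21$ to $4$, which is optimal under the continuum hypothesis. Finally, we show that the hypothesis holds in several groups without ample generics, including the unitary group and the automorphism group of Lebesgue measure, where all conjugacy classes are meager.
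\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ample generics}
A Polish group $G$ has {\it ample generics} if, for every $m$, some diagonal conjugacy class is comeager in $G^m$. Building on Hodges et al.\ \cite{HHLS}, Kechris and Rosendal \cite{KR} proved that every homomorphism from such a group into a separable topological group is continuous. The examples now include the homeomorphism group of the Cantor space (Kwiatkowska \cite{Kw}) and some connected groups (see Ka\"ichouh--Le Ma\^itre \cite{KLM}).

The conclusion is also known for groups to which this theorem does not apply. Among them are $\Aut(\Q,<)$ and the group $H_+([0,1])$ of increasing homeomorphisms (Rosendal--Solecki \cite{RS}), the automorphism group $\Aut(X,\mu)$ of a standard non-atomic probability space (Ben Yaacov--Berenstein--Melleray \cite{BBM}), the unitary group $U(\ell_2)$ (Tsankov \cite{Ts}), and the isometry group $\Iso(\mathbf U)$ of the Urysohn space (Sabok \cite{Sa}). The proofs use additional structure, such as supports or an auxiliary metric. Malicki \cite{Ma} and Rosendal--Suarez \cite{RSu} treat the last three groups together. Some hypothesis is needed even for automorphism groups of homogeneous structures in a finite relational language, since these can fail the small index property \cite{Th}.

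We have two aims. The first is to replace ample generics by a weaker condition, still stated in terms of the topological group alone, which holds in all five groups above. The second is to find the best constants in the quantitative forms of the theorem.

\subsection{Generic width}
For $\delta,x\in G^k$, put
$$
\delta*x=\delta_1x_1\delta_1\inv\cdot\delta_2x_2\delta_2\inv\cdots\delta_kx_k\delta_k\inv ,
$$
and for $\bar x=(x^1,\dots,x^m)\in(G^k)^m$, put $\delta*\bar x=(\delta*x^1,\dots,\delta*x^m)\in G^m$. Thus $\delta*\bar x$ is a product of diagonal conjugates of $k$ elements of $G^m$. A continuous map between Polish spaces is {\it category preserving} if it sends non-empty open sets to somewhere dense sets. Equivalently, preimages of meager sets are meager.

We say that $G$ has {\it generic width at most $k$} if, for every $m$, the map
$$
\Psi_m\colon (G^k)^m\times G^k\to (G^k)^m\times G^m,\qquad \Psi_m(\bar x,\delta)=(\bar x,\delta*\bar x),
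$$
is category preserving. The point is that $k$ does not depend on $m$. Groups with ample generics have generic width $1$.

For an arbitrary subset $A$ of a Polish space, let $D(A)$ be the largest open set such that $A$ is non-meager in each of its non-empty open subsets. We call $A$ {\it everywhere non-meager} if $D(A)$ is the whole space. Let us say that $\delta\in G^k$ is a {\it Pettis tuple} for a family $\mathcal A$ of subsets of $G$ if, for all $A_1,\dots,A_k,B\in\mathcal A$,
$$
\delta*\big(D(A_1)\times\dots\times D(A_k)\big)\text{ meets }D(B)
\ \Longrightarrow\
\delta*(A_1\times\dots\times A_k)\text{ meets }B.
$$
If the members of $\mathcal A$ have the Baire property, then every $\delta$ is a Pettis tuple, by Pettis' theorem. Our main result determines when the Baire property can be dropped.

\begin{thm}\label{intro1}
Let $G$ be a Polish group and $k\geq1$. The following are equivalent:

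(i) $G$ has generic width at most $k$.

(ii) For every countable family of subsets of $G$, the Pettis tuples are dense in $G^k$.
\end{thm}

\subsection{The Steinhaus property}
A set $W\subseteq G$ is {\it countably syndetic} if countably many left translates of $W$ cover $G$. Following \cite{RS}, $G$ is {\it Steinhaus with exponent $p$} if $W^p$ is a neighborhood of $1$ whenever $W$ is symmetric and countably syndetic. The arguments of \cite{KR} give exponent $10$ for groups with ample generics (see \cite{RS}), and the same exponent appears in the topometric version \cite{BBM}.

\begin{thm}\label{intro2}
A Polish group of generic width at most $k$ is Steinhaus with exponent $4k$. Hence all its homomorphisms into separable topological groups are continuous.

For every non-trivial Polish group with ample generics, the least Steinhaus exponent is exactly $4$.
\end{thm}

\subsection{Finite generation}
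A group $G$ is {\it $p$-Bergman} if every chain $W_0\subseteq W_1\subseteq\cdots$ with union $G$ has a term with $W_n^p=G$. The notion comes from Bergman's work \cite{Be} on $S_\infty$. It is shown in \cite[\S6.7]{KR} that closed oligomorphic subgroups of $S_\infty$ with ample generics are $21$-Bergman. Oligomorphic groups are {\it Roelcke precompact}, i.e., for each neighborhood $V$ of $1$ there is a finite set $F$ with $G=VFV$.

\begin{thm}\label{intro3}
A Roelcke precompact Polish group of generic width at most $k$ is $(2k+2)$-Bergman. In particular, closed oligomorphic groups with ample generics are $4$-Bergman. Under the continuum hypothesis, $S_\infty$ is not $3$-Bergman.
\end{thm}

\subsection{Groups without ample generics}
The group $\Aut(\Q,<)$ does not have ample generics, and all conjugacy classes in $U(\ell_2)$ and $\Aut(X,\mu)$ are meager (see \cite[\S1]{KR}). A single criterion shows that the theorems above nevertheless apply to them.

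\begin{thm}\label{intro4}
The generic width is

(i) at most $3$ for the automorphism group of a countable homogeneous structure with a stationary weak independence relation, such as $(\Q,<)$;

(ii) at most $6$ for $H_+([0,1])$;

(iii) at most $9$ for $U(\ell_2)$, $\Aut(X,\mu)$ and $\Iso(\mathbf U)$.
\end{thm}

Several ingredients of the proofs come from earlier work. The idea of conjugating a non-meager set into an everywhere non-meager one, along a growing generic tuple, is from \cite{HHLS} and \cite[\S6.3]{KR}. For category preserving maps, see Melleray--Tsankov \cite{MT}. Baire category and independence were applied to products of conjugates of one automorphism by Lascar \cite{La} and Tent--Ziegler \cite{TZ}. Stationary weak independence relations were introduced by Li \cite{Li}; see also \cite{BSWY}.

In one respect we obtain less than \cite{KR}, which also treats subgroups of index $<2^{\aleph_0}$ and certain non-separable targets. For generic width greater than $1$, we reach that range only under the continuum hypothesis (see \S\ref{concl}).

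\section{Generic width}

Throughout, $G$ is a Polish group. For a subset $V\subseteq G$ we write $V^k$ for the product set and $V^{\times k}$ for the Cartesian power; $G^k$ is always Cartesian.

We use some standard facts about category (see Kechris \cite[\S8]{K}). The set $A\setminus D(A)$ is meager, and the union of $A$ with the complement of $D(A)$ is everywhere non-meager. A finite Cartesian product of non-meager sets is non-meager. We also use the following observation.

\medskip
$(\dagger)$ {\it Let $X,Y$ be Polish and $F\subseteq X\times Y$ closed. If the section $F_x$ has non-empty interior for a non-meager set of $x$, then $F$ has non-empty interior.}
\medskip

\noindent Indeed, a single non-empty basic open set is then contained in $F_x$ for a somewhere dense set of $x$.

\begin{prop}\label{local}
For fixed $k$ and $m$, the following are equivalent:

(i) $\Psi_m$ is category preserving.

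(ii) $\Psi_m(U\times V^{\times k})$ is somewhere dense for every non-empty open $U\subseteq(G^k)^m$ and every neighborhood $V$ of $1$.

(iii) For comeager many $\bar x$, the map $\delta\mapsto\delta*\bar x$ from $G^k$ to $G^m$ is category preserving.
\end{prop}

\begin{proof}
(i) $\Rightarrow$ (ii) is trivial, and (iii) $\Rightarrow$ (i) follows from $(\dagger)$.

(ii) $\Rightarrow$ (i): Let $\eta\in G^k$ act on $G^k$ by conjugation, and diagonally on $(G^k)^m$. Then $(\delta\eta)*\bar x=\delta*(\eta\cdot\bar x)$. So a homeomorphism of the target of $\Psi_m$ carries $\Psi_m(U\times V^{\times k}\eta)$ onto $\Psi_m((\eta\cdot U)\times V^{\times k})$.

(i) $\Rightarrow$ (iii): Fix a non-empty basic open set $Z\subseteq G^k$. It is enough to show that $Z*\bar x$ is somewhere dense for comeager many $\bar x$. Given a non-empty open $U$, the set $\Psi_m(U\times Z)$ is dense in some non-empty open box $U_0\times O$ with $U_0\subseteq U$. For each non-empty basic open $O'\subseteq O$, the set of $\bar x$ such that $Z*\bar x$ meets $O'$ is open, and is dense in $U_0$. Hence $Z*\bar x$ is dense in $O$ for comeager many $\bar x\in U_0$. As $U$ was arbitrary, we are done.
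\end{proof}

\begin{cor}\label{widthone}
$G$ has generic width $1$ if and only if, for every $m$, the union of the non-meager diagonal conjugacy classes is dense in $G^m$. In particular, this holds when $G$ has ample generics.
\end{cor}

\begin{proof}
If $\delta\mapsto\delta*\bar x$ is category preserving, then its range, the class of $\bar x$, is non-meager. So one direction follows from Proposition \ref{local}.

Conversely, suppose the class of $\bar x$ is non-meager. Then $Z*\bar x$ is non-meager for every non-empty open $Z\subseteq G$, since countably many left translates of $Z$ cover $G$. In particular, the class is non-meager in every open set that it meets. So every non-empty open $U$ contains a non-meager set of such $\bar x$, and $(\dagger)$ applies to $\ov{\Psi_m(U\times Z)}$.
\end{proof}

{\bf Remark.} The condition for $k$ implies the condition for $k+1$. For, once $\delta_{k+1}$ is fixed, the map $\Psi_m$ for $k+1$ is the product of the map for $k$ with an identity map, followed by a homeomorphism.

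\section{A Pettis theorem for arbitrary sets}

\subsection{Two lemmas}
Let $Y$ be Polish and let $C_m\subseteq Y^m$ be comeager for each $m\geq 0$, where $Y^0$ is a point. Call $\bar y\in Y^m$ {\it admissible} for $(C_m)$ if $\bar y\in C_m$ and the section of $C_l$ at $\bar y$ is comeager for all $l>m$. The empty tuple is admissible. By the Kuratowski--Ulam theorem, if $\bar y$ is admissible, then so is $(\bar y,y)$ for comeager many $y\in Y$.

\begin{lemme}\label{sequence}
Let $Z,Y$ be Polish spaces and $f_n\colon Z\to Y$, $n\geq1$, continuous maps such that each $F_m=(f_1,\dots,f_m)$ is category preserving. If the sets $B_n\subseteq Y$ are everywhere non-meager, then so is
$$
\{z\in Z: f_n(z)\in B_n\text{ for all }n\}.
$$
\end{lemme}

\begin{proof}
Given a non-empty open $U_0\subseteq Z$ and dense open sets $Z_1,Z_2,\ldots$, we find such a $z$ in $U_0\cap\bigcap_mZ_m$. Fix a complete metric on $Z$ and a countable basis $\mathcal B$ of non-empty open sets with $U_0\in\mathcal B$. For $U\in\mathcal B$ and $m\geq0$, call $U'\in\mathcal B$ an {\it $m$-successor} of $U$ if $\ov{U'}\subseteq U\cap Z_{m+1}$ and ${\rm diam}(U')<2^{-m}$. Put
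$$
I_m(U)={\rm Int}\big(\ov{F_m(U)}\big)\neq\emptyset .
$$
Let $J_m(U)\subseteq Y^m$ be the union of the projections of the sets $I_{m+1}(U')$, as $U'$ ranges over the $m$-successors of $U$.

The open set $J_m(U)$ is dense in $I_m(U)$. To see this, let $O\subseteq I_m(U)$ be non-empty open, and take a non-empty open $O'$ with $\ov{O'}\subseteq O$. The non-empty open set $U\cap F_m\inv(O')$ contains an $m$-successor $U'$ of $U$, and $I_{m+1}(U')$ projects into $\ov{O'}$. It follows that
$$
C_m=Y^m\setminus\bigcup_{U\in\mathcal B}\big(I_m(U)\setminus J_m(U)\big)
$$
is comeager.

We now choose $U_m\in\mathcal B$ and $y_m\in B_m$ so that $\bar y=(y_1,\dots,y_m)$ is admissible for $(C_m)$ and lies in $I_m(U_m)$. This holds for $m=0$. If it holds for $m$, then $\bar y\in J_m(U_m)$. So there is an $m$-successor $U_{m+1}$ of $U_m$ such that the open set $\{y:(\bar y,y)\in I_{m+1}(U_{m+1})\}$ is non-empty. As $B_{m+1}$ is non-meager in this set, we can pick $y_{m+1}\in B_{m+1}$ in it with $(\bar y,y_{m+1})$ admissible.

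Let $z$ be the unique point of $\bigcap_mU_m$. For all $m\geq n$ we have $y_n\in\ov{f_n(U_m)}$. By continuity, $f_n(z)=y_n\in B_n$.
\end{proof}

The second lemma uses the familiar description of small subsets of $2^\N$ by interval partitions, as in Talagrand \cite{Ta}.

\begin{lemme}\label{rectangle}
Let $Y$ be a non-empty perfect Polish space and $R\subseteq Y^r$ nowhere dense. Then there are everywhere non-meager sets $X_1,\dots,X_r\subseteq Y$ such that $X_1\times\dots\times X_r$ is disjoint from $R$.
\end{lemme}

\begin{proof}
The spaces $Y$ and $2^\N$ have homeomorphic dense $G_\delta$ subsets, so we may assume that $Y=2^\N$. There are consecutive non-empty finite intervals $I_0,I_1,\dots$ partitioning $\N$, and patterns $t^i_n\in2^{I_n}$, such that for each $n$,
$$
y_i|I_n=t_n^i\text{ for all }i\leq r\ \Longrightarrow\ (y_1,\dots,y_r)\notin R.
$$
To find $I_n$ and the $t_n^i$, go through the finitely many possible restrictions of $(y_1,\dots,y_r)$ to the earlier intervals, each time lengthening the patterns so that the resulting cylinder misses $R$.

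The map $\varphi_i(y)=\{n:y|I_n=t^i_n\}$ is continuous and open from $2^\N$ to $\mathcal P(\N)$. Let $\mathcal U$ be a non-principal ultrafilter on $\N$, and put $X_i=\varphi_i\inv(\mathcal U)$. Any $r$ members of $\mathcal U$ have a common point, so $\prod_iX_i$ misses $R$.

Complementation maps $\mathcal U$ onto its complement, and $\mathcal U$ is invariant under finite changes. So $\mathcal U$ is everywhere non-meager. If $C\subseteq2^\N$ is a non-meager Borel set, then $\varphi_i(C)$ is analytic and non-meager. It is therefore comeager in some non-empty open set, and meets $\mathcal U$. Thus $X_i$ meets every non-meager Borel set, and so is everywhere non-meager.
\end{proof}

\subsection{The characterization}
The following contains Theorem \ref{intro1}.

\begin{thm}\label{pettis}
Let $G$ be a Polish group and $k\geq1$. The following are equivalent:

(i) $G$ has generic width at most $k$.

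(ii) For every countable family $\mathcal A$ of subsets of $G$, the set of Pettis tuples for $\mathcal A$ is everywhere non-meager in $G^k$.

(iii) For every finite family $\mathcal A$ of subsets of $G$, the set of Pettis tuples for $\mathcal A$ is dense in $G^k$.
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Fix a countable basis for $G$. Consider all lists
$$
(A_1,\dots,A_k,B,O_1,\dots,O_k),
$$
where $A_i,B\in\mathcal A$ and $O_i$ is a non-empty basic open subset of $D(A_i)$. If there are none, every tuple is a Pettis tuple. Otherwise enumerate them by $n\geq1$, allowing repetitions.

Let $C_m\subseteq(G^k)^m$ be the comeager set given by Proposition \ref{local}(iii). For the $n$th list, the set $\prod_i(A_i\cap O_i)$ is non-meager. So we can successively choose points $x^n$ in these sets, keeping $(x^1,\dots,x^n)$ admissible for $(C_m)$. With $B$ taken from the $n$th list, put
$$
B_n=B\cup(G\setminus D(B)),\qquad f_n(\delta)=\delta*x^n.
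$$
By Lemma \ref{sequence}, the set of $\delta$ with $\delta*x^n\in B_n$ for all $n$ is everywhere non-meager.

Each such $\delta$ is a Pettis tuple. For suppose that $\delta*\prod_iD(A_i)$ meets $D(B)$. By continuity, there are non-empty basic open sets $O_i\subseteq D(A_i)$ with $\delta*\prod_iO_i\subseteq D(B)$. For the corresponding $n$ we have $x^n\in\prod_iA_i$ and $\delta*x^n\in B_n\cap D(B)\subseteq B$.

(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i): A discrete group satisfies (i), so assume that $G$ is perfect. If (i) fails, there are $m$ and non-empty open sets $U_{ji}\subseteq G$ ($j\leq m$, $i\leq k$) and $Z\subseteq G^k$ such that
$$
R=\Psi_m\Big(\prod_{j,i}U_{ji}\times Z\Big)
$$
is nowhere dense. By Lemma \ref{rectangle}, there are everywhere non-meager sets $X_{ji},Y_j\subseteq G$ such that $\prod_{j,i}X_{ji}\times\prod_jY_j$ misses $R$. Put $A_{ji}=X_{ji}\cap U_{ji}$, and let $\delta\in Z$ be a Pettis tuple for the family of all $A_{ji}$ and $Y_j$. Since $D(A_{ji})\neq\emptyset$ and $D(Y_j)=G$, there is for each $j$ some $x^j\in\prod_iA_{ji}$ with $\delta*x^j\in Y_j$. Then $\Psi_m(\bar x,\delta)$ lies both in $R$ and in $\prod_{j,i}X_{ji}\times\prod_jY_j$, a contradiction.
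\end{proof}

\section{Automatic continuity and finite generation}

\subsection{The Steinhaus exponent}

\begin{thm}\label{steinhaus}
Suppose $G$ has generic width at most $k$, and let $W\subseteq G$ be symmetric and countably syndetic. Then $W^{4k}$ is a neighborhood of $1$.
\end{thm}

\begin{proof}
Suppose that $g_n\to1$ and $g_n\notin W^{4k}$. By symmetry, $G=W\Gamma$ for some countable set $\Gamma$. Put $D=D(W)$. Since $W\setminus D$ is meager, $(W\cap D)\Gamma$ is comeager. So, by Theorem \ref{pettis}, the family
$$
\{\eta\inv W\eta:\eta\in\Gamma\}\cup\{g_nW^k:n\in\N\}
$$
has a Pettis tuple $\delta$ with $\delta_i=w_i\eta_i$, where $w_i\in W\cap D$ and $\eta_i\in\Gamma$.

Let $A_i=\eta_i\inv W\eta_i$. Then $\delta_iA_i\delta_i\inv=w_iWw_i\inv\subseteq W^3$, and $\delta_iD(A_i)\delta_i\inv=w_iDw_i\inv$ contains $w_i$. So $\delta*\prod_iD(A_i)$ is an open neighborhood of $w=w_1\cdots w_k$, and it contains $g_nw$ for large $n$. On the other hand,
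$$
w\in w_1\cdots w_{k-1}D\subseteq D(W^k),
$$
so $g_nw\in D(g_nW^k)$. As $\delta$ is a Pettis tuple, $W^{3k}$ meets $g_nW^k$ for large $n$. Thus $g_n\in W^{4k}$, a contradiction.
\end{proof}

A topological group is {\it $\aleph_0$-bounded} if every neighborhood of $1$ is countably syndetic. Separable groups have this property. The next deduction is that of \cite[Proposition 2]{RS}.

\begin{cor}\label{ac}
Suppose $G$ has finite generic width. Then every homomorphism $\pi$ from $G$ into an $\aleph_0$-bounded group is continuous, and every subgroup of $G$ of countable index is open.
\end{cor}

\begin{proof}
Let the width be at most $k$. Given a neighborhood $O$ of $1$ in the target, choose a symmetric neighborhood $V$ of $1$ with $V^{8k}\subseteq O$. The preimage of any left translate of $V$ is contained in a left translate of $W=\pi\inv(V^2)$. So $W$ is symmetric and countably syndetic, and $\pi\inv(O)\supseteq W^{4k}$ is a neighborhood of $1$. For the second statement, apply Theorem \ref{steinhaus} to the subgroup.
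\end{proof}

We now show that the exponent $4$ cannot be lowered.

\begin{prop}\label{three}
Let $G$ be a non-discrete Polish group containing an element $t$ with $t^2\neq1$ and $t^3\neq1$. Then there is a symmetric countably syndetic set $W\ni1$ such that $W^3$ is not a neighborhood of $1$.
\end{prop}

\begin{proof}
Choose an open $U\ni t$ so small that, with $S=U\cup U\inv$, the closure of
$$
T=S\cup S^3\cup UU\cup U\inv U\inv
$$
does not contain $1$. Let $g_n\to1$ with $g_n\neq1$, and put $K=\{1\}\cup\{g_n^{\pm1}:n\in\N\}$. This set is compact and countable, hence nowhere dense. Let $\Gamma\supseteq K$ be a countable dense subgroup.

Each double coset $\Gamma g\Gamma$ contains countably many cosets $\Gamma h$. Go through them in order, and choose in each a point of $U$ that lies outside $Kw\cup wK$ for the finitely many $w$ already chosen in $\Gamma g\Gamma$. This is possible because $\Gamma h$ is dense. Let $W_0\subseteq U$ be the set of points chosen in all the double cosets.

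Then $\Gamma W_0=G$. Since $K$ is symmetric and contained in $\Gamma$, we have $w'\notin Kw\cup wK$ for all distinct $w,w'\in W_0$. So no $g_n$ belongs to $W_0W_0\inv\cup W_0\inv W_0$. Now $W=W_0\cup W_0\inv\cup\{1\}$ satisfies
$$
W^3\subseteq T\cup W_0W_0\inv\cup W_0\inv W_0,
$$
whence $g_n\notin W^3$ for all large $n$.
\end{proof}

\begin{cor}
The least Steinhaus exponent of a non-trivial Polish group with ample generics is $4$.
\end{cor}

\begin{proof}
The exponent $4$ works by Corollary \ref{widthone} and Theorem \ref{steinhaus}. Since $G$ is non-trivial and has a dense conjugacy class, it is not discrete. Let $t$ belong to the comeager class. If $t^2=1$ or $t^3=1$, then by density $G$ has exponent $2$ or $3$, and so is nilpotent (Levi--van der Waerden \cite{LW}). This is impossible, because every element of a Polish group with a comeager conjugacy class is a commutator \cite[\S6.8]{KR}. So Proposition \ref{three} applies. As $1\in W$, it excludes the exponents $1$ and $2$ as well.
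\end{proof}

This completes the proof of Theorem \ref{intro2}.

\subsection{Exhaustive chains}

\begin{thm}\label{chains}
Suppose $G$ has generic width at most $k$, and let $W_0\subseteq W_1\subseteq\cdots$ have union $G$. Then there is a neighborhood $V$ of $1$ such that, for every $f\in G$, we have $VfV\subseteq W_n^{2k+2}$ for some $n$.
\end{thm}

\begin{proof}
Dropping finitely many terms, we may assume that $W_0$ is non-meager. Put $D=D(W_0)$ and fix $a\in D$. For $\delta\in G^k$ and $v\in G$, the equation
$$
\delta*(a,\dots,a,z)=a^kv
$$
has a unique solution $z$. It depends continuously on $(\delta,v)$, and equals $a$ when $\delta$ and $v$ are trivial. So there are open neighborhoods $Z\subseteq G^k$ and $V\subseteq G$ of the identities such that $aV\subseteq D$ and $a^kV\subseteq\delta*D^{\times k}$ for all $\delta\in Z$.

Suppose the conclusion fails for $f$, and pick $g_n=v_nfv_n'\notin W_n^{2k+2}$ with $v_n,v_n'\in V$. Put $q=fa\inv$ and $B_n=a^kg_nW_0\inv q\inv$. Since $av_n'\in D$, the set $D(B_n)$ contains
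$$
a^kg_n(av_n')\inv q\inv=a^kv_n.
$$
Let $\delta\in Z$ be a Pettis tuple for $\{W_0\}\cup\{B_n:n\in\N\}$. For every $n$, the set $\delta*D^{\times k}$ meets $D(B_n)$, and so $\delta*W_0^{\times k}$ meets $B_n$. That is, there are $x_1,\dots,x_k,y\in W_0$, depending on $n$, with
$$
g_n=(a^{-k}\delta_1)\,x_1\,(\delta_1\inv\delta_2)\,x_2\cdots(\delta_{k-1}\inv\delta_k)\,x_k\,(\delta_k\inv q)\,y .
$$
The $k+1$ factors in parentheses do not depend on $n$, so they lie in $W_n$ for large $n$. Then $g_n\in W_n^{2k+2}$, a contradiction.
\end{proof}

Taking $f=1$, or letting $f$ range over a finite set $F$ with $G=VFV$, we obtain:

\begin{cor}
If $G$ has generic width at most $k$, then $G$ is not the union of a countable chain of non-open subgroups. If $G$ is also Roelcke precompact, it is $(2k+2)$-Bergman.
\end{cor}

The next result completes the proof of Theorem \ref{intro3}.

\begin{prop}
Under the continuum hypothesis, $S_\infty$ is not $3$-Bergman.
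\end{prop}

\begin{proof}
Let $G={\rm Sym}(\Z)$ and let $t$ be the shift. For $d\neq0$, the permutation $t^d$ has finitely many orbits, so its centralizer is countable. Given $\gamma,\gamma'\in G$ and $n\neq n'$, the equations
\begin{equation}\label{pair}
h\gamma h'=t^n,\qquad h\gamma'h'=t^{n'}
\end{equation}
imply $h\gamma(\gamma')\inv h\inv=t^{n-n'}$. They therefore have only countably many solutions $(h,h')$. By the continuum hypothesis, $G$ is the union of a continuous increasing chain $(\Gamma_\alpha)_{\alpha<\omega_1}$ of countable subgroups containing $t$, such that all solutions of \eqref{pair} lie in $\Gamma_\alpha$ whenever $\gamma,\gamma'\in\Gamma_\alpha$.

We define $r\colon G\to\N$ so that, for $n\in\N$,
\begin{equation}\label{rank}
h_1h_2h_3=t^n\ \Longrightarrow\ \max_ir(h_i)>n.
\end{equation}
Then the sets $W_n=\{h:r(h)\leq n\}$ exhaust $G$, while $t^n\notin W_n^3$.

We treat the layers $\Gamma_0$ and $\Gamma_{\alpha+1}\setminus\Gamma_\alpha$ in turn, each in order type at most $\omega$. On reaching $h$, consider the equations $h_1h_2h_3=t^n$ in which $h$ occurs and all entries other than $h$ have already been treated. It is enough to see that only finitely many $n$ occur in such equations with no treated entry of rank $>n$. We then let $r(h)$ exceed these $n$.

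Only finitely many of the equations have all three entries in the current layer. For the others, the layer is some $\Gamma_{\alpha+1}\setminus\Gamma_\alpha$. Exactly one entry $\gamma$ lies in $\Gamma_\alpha$, since if two did, so would the third. There are finitely many possibilities for the two remaining entries $h',h''$, so fix them. If $\gamma$ is the middle entry, at most one $n$ occurs, by the choice of $\Gamma_\alpha$. Otherwise $\gamma'=h'h''$ belongs to $\Gamma_\alpha$, and $t^n$ is equal to $\gamma\cdot\gamma'\cdot1$ or $\gamma'\cdot\gamma\cdot1$. As \eqref{rank} already holds in $\Gamma_\alpha$, we have $r(\gamma)>n$ as soon as $n\geq\max(r(\gamma'),r(1))$.
\end{proof}

\section{Groups of finite generic width}

\subsection{Independence relations}
Let $G$ act on a non-empty set $M$; no continuity is assumed. For finite $A\subseteq M$, let $G_A$ be the pointwise stabilizer of $A$. We write $AB$ for the union of finite subsets $A,B$ of $M$. The following is the notion of \cite{Li}, expressed in terms of the action and required only over non-empty bases.

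\begin{defi}
A {\em stationary weak independence relation} is a $G$-invariant relation $B\perp_AC$ on finite subsets of $M$, with $A\neq\emptyset$, such that:

{\rm(I1)} For all $A,B,C$ there is $g\in G_A$ with $gB\perp_AC$, and hence $B\perp_Ag\inv C$.

{\rm(I2)} $BB'\perp_AC$ if and only if $B\perp_AC$ and $B'\perp_{AB}C$. Likewise, $B\perp_ACC'$ if and only if $B\perp_AC$ and $B\perp_{AC}C'$.

{\rm(I3)} If $g,h\in G$ agree on $A$, $B\perp_AC$ and $gB\perp_{gA}hC$, then some element of $G$ agrees with $g$ on $AB$ and with $h$ on $C$.
\end{defi}

By (I2), the relation $B\perp_AC$ persists if we shrink $B$ or $C$, or add a subset of $B$ to the base. We assume such a relation in the next two statements.

\begin{lemme}\label{threefactors}
If $Q\perp_DP$ and $Q\perp_DP'$, then $G_D\subseteq G_PG_QG_{P'}$.
\end{lemme}

\begin{proof}
Given $h\in G_D$, choose $u\in G_{DP}$ with $Q\perp_{DP}uhP'$. By (I2), $Q\perp_DuhP'$. By (I3), some $v\in G_Q$ agrees with $uh$ on $P'$. So $h\in u\inv vG_{P'}$.
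\end{proof}

\begin{prop}\label{block}
Let $A\subseteq M$ be finite and non-empty, and let $a_j,b_j,c_j\in G$ for $j\leq m$. Then there are $g_1,\dots,g_m\in G$ and a finite $E\subseteq M$ with the following property. For all $u_1,\dots,u_m\in G_E$ and all finite $N\subseteq M$, there are $\gamma,\delta\in G_A$ and
$$
a_j'\in a_jG_N,\qquad b_j'\in b_jG_N,\qquad c_j'\in G_Nc_j
$$
such that $(\gamma,\delta,\gamma)*(a_j',b_j',c_j')=g_ju_j$ for all $j\leq m$.
\end{prop}

\begin{proof}
Put $D_j=A\cup b_j\inv A$ and $A^+=A\cup\bigcup_j(a_jA\cup c_j\inv A)$. By (I1), there are $r_j\in a_jG_A$ and $s_j\in c_j\inv G_A$ with
$$
r_jb_jD_j\perp_{a_jA}A^+,\qquad s_jD_j\perp_{c_j\inv A}A^+.
$$
Let $g_j=r_jb_js_j\inv$ and $E=\bigcup_j(r_jb_jD_j\cup s_jD_j)$.

Now let the $u_j$ and $N$ be given. We may assume that $N$ contains $A^+$ and all the $D_j$. Put $N'=N\cup\bigcup_j(a_jN\cup b_jN\cup c_j\inv N)$. Choose first $\gamma\in G_{A^+}$ and then $\delta\in G_A$ so that
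$$
E\perp_{A^+}\gamma N',\qquad \delta N'\perp_A\gamma N'.
$$
Write $P=\gamma N$ and $Q=\delta N$, and fix $j$.

By (I2), we have $\delta b_jD_j\perp_AP$ and $r_jb_jD_j\perp_{a_jA}\gamma a_jN$. The elements $r_j\delta\inv$ and $\gamma a_j\gamma\inv$ both agree with $a_j$ on $A$. So by (I3) there is $\rho\in G$ that agrees with $r_j\delta\inv$ on $\delta b_jD_j$ and with $\gamma a_j\gamma\inv$ on $P$. In the same way, $\delta D_j\perp_AP$ and $s_jD_j\perp_{c_j\inv A}\gamma c_j\inv N$. So there is $\sigma\in G$ that agrees with $s_j\delta\inv$ on $\delta D_j$ and with $\gamma c_j\inv\gamma\inv$ on $P$.

Put $t=\delta b_j\delta\inv$ and $h=t\inv\rho\inv g_ju_j\sigma$. For $d\in D_j$, the maps $\sigma$, $g_ju_j$, $\rho\inv$, $t\inv$ act successively by
$$
\delta d\mapsto s_jd\mapsto r_jb_jd\mapsto\delta b_jd\mapsto\delta d.
$$
Thus $h\in G_D$, where $D=\delta D_j=A\cup t\inv A\subseteq Q$.

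Both $Q$ and $tQ=\delta b_jN$ are contained in $\delta N'$. So $Q\perp_AP$ and, by invariance, $Q\perp_{t\inv A}t\inv P$. Enlarging the bases, we get $Q\perp_DP$ and $Q\perp_Dt\inv P$. Lemma \ref{threefactors} now gives $v_1,v_3\in G_P$ and $v_2\in G_Q$ with $h=(t\inv v_1t)v_2v_3$. Therefore
$$
g_ju_j=(\rho v_1)(tv_2)(v_3\sigma\inv).
$$
The three factors lie in $\gamma a_jG_N\gamma\inv$, $\delta b_jG_N\delta\inv$ and $\gamma G_Nc_j\gamma\inv$, respectively.
\end{proof}

\begin{thm}\label{criterion}
Let a Polish group $G$ act on a set $M$ with a stationary weak independence relation, and let $l\geq1$. Suppose that

(a) every neighborhood of $1$ contains $G_A$ for some finite $A$;

(b) for every finite $E$, the set $G_Eh_2G_E\cdots h_lG_E$ is somewhere dense for comeager many $(h_2,\dots,h_l)\in G^{l-1}$.

Then $G$ has generic width at most $3l$.
\end{thm}

\begin{proof}
We verify Proposition \ref{local}(ii) for $k=3l$. Given $m$, $U$ and $V$, let $F$ be the closure of $\Psi_m(U\times V^{\times k})$. By $(\dagger)$, it is enough to show that $F_{\bar x}$ has non-empty interior for every $\bar x\in U$. Choose an open $V_0\ni1$ with $V_0^2\subseteq V$, and a non-empty finite $A$ with $G_A\subseteq V_0$.

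Split the $3l$ coordinates of $\bar x$ into $l$ consecutive blocks of three. Proposition \ref{block}, applied to the $i$th block, gives elements $g_{ij}$, $j\leq m$, and a finite set. Let $E$ be the union of these $l$ sets. For $\eta\in V_0^{\times l}$, put
$$
S_j(\eta)=(\eta_1g_{1j}G_E\eta_1\inv)\cdots(\eta_lg_{lj}G_E\eta_l\inv).
$$
By the proposition and (a), each point of $\prod_jS_j(\eta)$ can be written as $\delta'*\bar x'$ with $\bar x'$ arbitrarily close to $\bar x$. Here the $i$th block of $\delta'$ has the form $(\eta_i\gamma_i,\eta_i\delta_i,\eta_i\gamma_i)$ with $\gamma_i,\delta_i\in G_A$, so $\delta'\in V^{\times k}$. Hence $\prod_jS_j(\eta)\subseteq F_{\bar x}$.

For fixed $j$, put $h_i=\eta_{i-1}\inv\eta_ig_{ij}$. Then $S_j(\eta)$ is a two-sided translate of $G_Eh_2G_E\cdots h_lG_E$, and $\eta\mapsto(\eta_1,h_2,\dots,h_l)$ is a homeomorphism of $G^l$. By (b), all the $S_j(\eta)$ are somewhere dense for comeager many $\eta$, and so for some $\eta\in V_0^{\times l}$. Thus the closed set $F_{\bar x}$ has non-empty interior.
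\end{proof}

\subsection{Examples}
We now prove Theorem \ref{intro4}. The independence relations below are the standard ones (see \cite{TZ,Li,BSWY} for metric spaces and orders), and (a) is clear in every case. It remains to check (b).

\medskip
{\it Countable structures.} If $G=\Aut(M)$ with $M$ countable, then $G_E$ is open, so (b) holds with $l=1$. For $(\Q,<)$, one lets $B\perp_AC$ mean that $b<c$ whenever $b\in B\setminus A$ and $c\in C\setminus A$ are not separated by a point of $A$.

\medskip
{\it The interval.} Let $H_+([0,1])$ act on $M=(0,1)$, with the relation just defined. The set of $h$ with $hE\cap E=\emptyset$ is open and dense. The double coset $G_EhG_E$ consists of those $g$ for which $(E,gE)$ and $(E,hE)$ have the same order type, so it is open for such $h$. Thus (b) holds with $l=2$.

\medskip
In the remaining cases we take $l=3$ and regard $E$ as a tuple. An element $g$ lies in $G_Eh_2G_Eh_3G_E$ exactly when there is a triple $(E_0,E_1,E_2)$ of copies of $E$ such that
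$$
(E_0,E_1)\sim(E,h_2E),\qquad(E_1,E_2)\sim(E,h_3E),\qquad(E_0,E_2)\sim(E,gE),
$$
where $\sim$ means lying in the same $G$-orbit. In each case the orbit of $(E,gE)$ is determined by a finite array of numbers that depends continuously on $g$. So it suffices to find, for $h_2,h_3$ in a dense open set, a triple satisfying the first two conditions in which the array of $(E_0,E_2)$ can be replaced by any sufficiently close array of a pair $(E,gE)$.

\medskip
{\it The unitary group.} Let $M=\ell_2$, and let $B\perp_AC$ mean that the projections of $B$ and $C$ to the orthogonal complement of $A$ are orthogonal. We may take $E$ to be orthonormal. The array consists of the inner products. The tuple $(E,hE)$ is linearly independent for a dense open set of $h$. For such $h_2,h_3$, take the triple with $E_0\perp_{E_1}E_2$. It is linearly independent, so its Gram matrix is positive definite. After a small change in the block of $(E_0,E_2)$ and its adjoint, the matrix is still positive definite, and so is the Gram matrix of another triple.

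\medskip
{\it The measure algebra.} Let $M$ be the measure algebra of $(X,\mu)$, with conditional independence of the generated finite algebras. We may take $E$ to be a partition into $n$ sets of positive measure. The array consists of the measures of the pairwise intersections, and all its entries are positive for a dense open set of $h$. For such $h_2,h_3$, take the triple with $E_0\perp_{E_1}E_2$. The measures $T_{abc}$ of its triple intersections are all positive. The array of a pair $(E,gE)$ differs from that of $(E_0,E_2)$ by a matrix $\Delta_{ac}$ whose row and column sums vanish. If $\Delta$ is small, the numbers $T_{abc}+\Delta_{ac}/n$ are positive, and they describe a triple of partitions with the required three marginals.

\medskip
{\it The Urysohn space.} Let $M=\mathbf U$, and let $B\perp_AC$ mean that
$$
d(b,c)=\min_{a\in A}\big(d(b,a)+d(a,c)\big)\quad\text{for all }b\in B,\ c\in C.
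$$
The array consists of the distances. Call $h$ {\it strict} if $hE\cap E=\emptyset$ and all triangle inequalities are strict for triples of distinct points of $E\cup hE$ that meet both $E$ and $hE$. This is an open condition.

It is also dense. Given $h$ and a finite $E'\supseteq E$, put $Y=E'\cup hE'$ and fix $C>{\rm diam}(Y)$. Adjoin to $Y$ an isometric copy $\{e^*:e\in E'\}$ of $E'$ with
$$
d(y,e^*)=(1-s)\,d(y,he)+sC,\qquad 0<s<1.
$$
This is a convex combination of a pseudometric with a metric in which all the mixed triangles are strict. Realize it in $\mathbf U$ over $Y$. Any isometry extending $e\mapsto e^*$ is then strict, and it is within $sC$ of $h$ on $E'$.

For strict $h_2,h_3$, define the distance between $e\in E_0$ and $e''\in E_2$ to be
$$
\min_{e'\in E_1}\big(d(e,e')+d(e',e'')\big)-\varepsilon .
$$
Consider the triangles containing such a pair $e,e''$. When $\varepsilon=0$, strictness of $h_2,h_3$ implies that the only inequalities in these triangles that can be equalities are those of the form $d(e,e'')\leq d(e,e')+d(e',e'')$ with $e'\in E_1$. So all of them are strict for small $\varepsilon>0$. Any further small change in the array of $(E_0,E_2)$ still gives a metric space, which embeds in $\mathbf U$. This completes the proof of Theorem \ref{intro4}.

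\subsection{Concluding remarks}\label{concl}
Suppose that each $G_n$ has generic width at most $k$ and a dense diagonal conjugacy class in every dimension. Then the maps $\Psi_m$ for $G_n$ have dense range, as one sees by varying $\delta_1$ alone. A countable product of category preserving maps with dense range is category preserving. So $\prod_nG_n$ has generic width at most $k$, and in particular is Steinhaus. By \cite[\S2]{KR}, this applies for example to $\Aut(X,\mu)^\N$ and $\Iso(\mathbf U)^\N$.

For groups with ample generics, \cite{KR} proves that subgroups of index $<2^{\aleph_0}$ are open, and allows any target group that is covered by fewer than $2^{\aleph_0}$ translates of each neighborhood of $1$. Under the continuum hypothesis, Corollary \ref{ac} gives these two statements for all groups of finite generic width. We have not proved them in ZFC. Nor have we extended the theorem of \cite[\S6.6]{KR} on countable coverings by cosets.

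\subsection{Some questions}
\begin{enumerate}
\item Is it provable in ZFC that every subgroup of index $<2^{\aleph_0}$ in a group of finite generic width is open?
\item Is it provable in ZFC that $S_\infty$ is not $3$-Bergman?
\item Do the homeomorphism groups of compact manifolds, or of the Hilbert cube, have finite generic width?
\end{enumerate}

\end{document}
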